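\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Universal dynamics of a quantum particle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arveson observed that the position observables of a quantum particle at
different times seem to obey no relations, and he introduced the universal
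dynamical system, a full free product, in which there are none. We determine
when the two agree. Among the smooth potentials $0\leq V\leq w(|x|)$ on $\R^d$,
there is one whose position algebras at all real times generate their full free
product if and only if $d\geq2$ and $w$ is not polynomially bounded. In that
case the generic potential has this property.

In discrete time, polynomial growth suffices. Thus the time-one map of a single
Schr\"odinger operator in the plane has every dynamical system generated by
$C_0(\R^2)$ as a quotient, and it dilates every completely positive contraction
of $C_0(\R^2)$.
\end{abstract}
\maketitle

\section{Relations}

A particle moving in $\R^d$ has a Hamiltonian $H=-\Delta+V$. What can be
observed of its position at time $t$ is carried by a commutative algebra
$\alpha_t(A)$, where $A$ is an algebra of bounded functions on $\R^d$ acting by
multiplication and
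\[
\alpha_t(a)=U_t^*aU_t,\qquad U_t=e^{-itH}.
\]
Arveson begins \cite{Arv02} with this example. He remarks that the algebras
belonging to different times seem to be unrelated, and this leads him to an
abstract dynamical system in which they are unrelated by definition, the shift
on the free product $A*A*\cdots$. That system dominates every other one
generated by $A$, and it dilates every completely positive contraction of $A$.

Is it ever the system of an actual particle? It is not that of the harmonic
oscillator, whose flow is periodic. We will show that it is nevertheless the
system of a typical particle, under conditions on the dimension and on the
growth of $V$ that turn out to be necessary and sufficient.

Throughout, a \emph{potential} is a nonnegative, locally bounded, measurable
function on $\R^d$. Then $H$ is essentially self-adjoint on $C_c^\infty(\R^d)$
\cite[Theorem X.28]{RS}. For $S\subseteq\R$ let $\cP_SA$ be the full free
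product of copies $\theta_t(A)$ of $A$, $t\in S$. The units are identified when
$A$ is unital, and no identification is made when $A=C_0(\R^d)$. There is a
unique representation
\[
\rho:\cP_SA\to\mathcal B(L^2(\R^d)),\qquad \rho(\theta_t(a))=\alpha_t(a).
\]

\begin{defn}
The potential $V$ is \emph{universal over} $S$ if $\rho$ is injective for
$A=L^\infty(\R^d)$. It is \emph{universal} if it is universal over $\R$.
\end{defn}

Inclusions of $C^*$-algebras induce inclusions of their full free products
\cite[Proposition 2.2]{ADEL}. So universality passes to subsets of $S$. It also
implies that $\rho$ is injective for $A=C_b(\R^d)$ and, after adjoining units,
for $A=C_0(\R^d)$. Notice that it says much more than the absence of algebraic
identities. Every norm inequality among the observables $\alpha_t(a)$ must hold
for arbitrary representations of $A$, chosen independently for each $t$.

Fix a smooth background potential $V_*$ with $|\nabla V_*(x)|\leq C(1+|x|)^l$
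for some integer $l\geq0$, such as $0$ or $|x|^2$. For a nondecreasing function
$w:[0,\infty)\to[0,\infty)$ put
\[
\cV(w)=\{V\in C^\infty(\R^d): V_*(x)\leq V(x)\leq V_*(x)+w(|x|)\}.
\]
This is a closed subset of the Fr\'echet space $C^\infty(\R^d)$. A property is
\emph{generic} if it holds on a dense $G_\delta$ in $\cV(w)$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item[(i)] $\cV(w)$ contains a universal potential.
\item[(ii)] The generic potential in $\cV(w)$ is universal.
\item[(iii)] $d\geq2$, and $w$ is not bounded by any polynomial.
\end{enumerate}
\end{thm}

The growth condition in (iii) comes from using all real times at once.

\begin{thm}\label{countable}
Let $d\geq2$. There is an exponent $p$, depending only on $d$ and $l$, with the
following property. If $w(r)\geq r^p$ for large $r$ and $S\subseteq\R$ is
countable, then the generic potential in $\cV(w)$ is universal over $S$.
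\end{thm}

We recall the terminology of \cite{Arv02}. An \emph{$A$-dynamical system} is a
$C^*$-algebra $B\supseteq A$ with an endomorphism $\alpha$, such that $B$ is
generated by the algebras $\alpha^n(A)$, $n\geq0$. Each one is an equivariant
quotient of the \emph{universal} system, the shift on $A*A*\cdots$. An
\emph{$\alpha$-expectation} is a conditional expectation $E:B\to A$ that
satisfies $E\alpha=E\alpha E$ and is multiplicative on the hereditary subalgebra
generated by $A$. By \cite[Theorem 1.3]{Arv02}, in the universal system every
completely positive contraction of $A$ has the form $E\alpha|_A$ for a unique
$\alpha$-expectation $E$. Taking $S=\{0,1,2,\dots\}$ and $V_*=|x|^2$ in Theorem
\ref{countable}, we obtain:

\begin{cor}
Let $d\geq2$ and $A=C_0(\R^d)$. There is a smooth confining potential of
polynomial growth for which $B=C^*(\alpha_n(A):n\geq0)$, with the endomorphism
$\alpha=\alpha_1$, is the universal $A$-dynamical system. Every $A$-dynamical
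system is a quotient of it. Every completely positive contraction of $A$, for
instance the transition operator of any Feller chain on $\R^d$, is $E\alpha|_A$
for a unique $\alpha$-expectation $E:B\to A$.
\end{cor}

The necessity of (iii) rests on two kinds of relations. Neither requires any
smoothness of the potential.

\begin{thm}\label{obstruction}
\begin{enumerate}
\item[(a)] Let $d=1$. For every potential and every $t\neq0$, the representation
$\rho$ of $\cP_{\{0,t\}}C_0(\R)$ is not injective.
\item[(b)] Let $d\geq1$ and $V(x)\leq C(1+|x|)^p$ with $p\geq0$, and let
$n>d(p+1)$. For almost every $(t_0,\dots,t_n)\in\R^{n+1}$, all of the products
\[
\alpha_{t_n}(f_n)\cdots\alpha_{t_1}(f_1)\alpha_{t_0}(f_0),\qquad f_j\in C_0(\R^d),
\]
are compact, and the representation $\rho$ of $\cP_{\{t_0,\dots,t_n\}}C_0(\R^d)$
is not injective.
\end{enumerate}
\end{thm}

In \S\ref{S:programs} we reduce the positive results to a problem about
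steering finitely many wave packets. The main step is taken in
\S\ref{S:effective}. There we confine a fast particle in a box, and show that an
oscillating potential near one wall can give its transverse motion any real
finite dimensional Hamiltonian we please, separately for each longitudinal
frequency. The steering problem is solved in \S\ref{S:existence}, and Theorem
\ref{obstruction} is proved in \S\ref{S:obstructions}.

\section{Programs}\label{S:programs}

For a dyadic cube $D\subseteq\R^d$, let $\cK(D)$ be the set of
$\psi\in L^2(\R^d)$ satisfying $|\psi|\leq|D|^{-1/2}1_D$.

\begin{defn}
A \emph{program} of length $n$ consists of $n$ orthonormal bases
$(e_{j1},\dots,e_{jN})$ of a space $\C^N$, $1\leq j\leq n$, together with dyadic
cubes $D_{jk}$ of a common side $\ell$, not necessarily distinct. A potential
\emph{runs} the program within $\epsilon$ at $t=(t_1,\dots,t_n)$ if there is a
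linear map $J:\C^N\to L^2(\R^d)$ such that
\[
\|J^*J-1\|<\epsilon,\qquad
\dist\big(U_{t_j}Je_{jk},\cK(D_{jk})\big)<\epsilon\quad\text{for all }j,k.
\]
\end{defn}

\begin{lem}\label{reduction}
Suppose that $V$ runs every program, within every $\epsilon>0$, at every tuple
of distinct times in $S$. Then $V$ is universal over $S$.
\end{lem}

\begin{proof}
Let $A_0$ be spanned by the indicators of a finite partition of $\R^d$ into
sets of positive measure, and let $z$ be a polynomial in
$\theta_{t_1}(A_0),\dots,\theta_{t_n}(A_0)$, the $t_j\in S$ being distinct. Such
elements are dense in $\cP_SL^\infty$, so it suffices to show that
$\|\rho(z)\|\geq\|z\|$.

We first pass to finite dimensions. Let $\pi$ be a faithful unital
representation of $\cP_SL^\infty$, let $\pi_j=\pi\theta_{t_j}|_{A_0}$, and let
$\xi$ be a unit vector. Apply to $\xi$ all words in the $\pi_j(A_0)$ of length
at most the degree of $z$, and let $F$ be the span of the resulting vectors. On
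the finite dimensional space $\sum_j\pi_j(A_0)F$, define $\pi'_j$ to be $\pi_j$
on $\pi_j(A_0)F$ and a multiple of a character on its orthocomplement. If
$\pi'(z)$ denotes the value of $z$ in these representations, then
$\pi'(z)\xi=\pi(z)\xi$. Hence it is enough to prove
$\|\rho(z)\|\geq\|\pi'(z)\|$ for arbitrary unital representations
$\pi'_1,\dots,\pi'_n$ of $A_0$ on $\C^N$.

Diagonalize $\pi'_j$, so that $\pi'_j(a)e_{jk}=a(E_{jk})e_{jk}$ for certain cells
$E_{jk}$ of the partition. The Lebesgue density theorem provides dyadic cubes of
a common side with $|D_{jk}\setminus E_{jk}|\leq\epsilon^2|D_{jk}|$. For
$\psi\in\cK(D_{jk})$ we have $\|(a-a(E_{jk}))\psi\|\leq2\epsilon\|a\|$. Running
this program within $\epsilon$ therefore gives
\[
\|\alpha_{t_j}(a)Je_{jk}-J\pi'_j(a)e_{jk}\|\leq4\epsilon\|a\|,\qquad a\in A_0 .
\]
It follows that $\|\rho(z)J-J\pi'(z)\|=O(\epsilon)$. Now let $\epsilon\to0$.
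\end{proof}

\begin{rem}
The proof has an operational meaning. Take any sequence of $n$ projective
measurements with finitely many outcomes, made on any quantum system in a pure
state. Assign the outcomes to the cells of a partition as above. For $V$ as in
the lemma, the joint distribution of the outcomes is approximated arbitrarily
well by that of position measurements at any $n$ prescribed times in $S$. Only
the initial wave function has to be chosen.
\end{rem}

\begin{lem}\label{open}
Suppose that $V$ runs a program within $\epsilon$ at every point of a compact set
$\cT\subseteq\R^n$. Let $V_i$ be potentials, uniformly bounded on compact sets,
that converge to $V$ almost everywhere. Then the same is true of $V_i$ for all
large $i$.
\end{lem}

\begin{proof}
The Hamiltonians $H_i$ converge to $H$ on the common core $C_c^\infty$, hence in
the strong resolvent sense \cite[Theorem VIII.25]{RS}. So
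$e^{-is_iH_i}\to e^{-isH}$ strongly whenever $s_i\to s$. If $V_i$ failed at
$t^{(i)}\in\cT$ for infinitely many $i$, we could assume that $t^{(i)}\to t$. A
map $J$ that works for $V$ at $t$ would then work for $V_i$ at $t^{(i)}$ when $i$
is large, a contradiction.
\end{proof}

The following result is proved in the next two sections.

\begin{prop}\label{steering}
Let $d\geq2$ and let $V_0$ be a smooth potential with
$|\nabla V_0(x)|\leq C(1+|x|)^l$. Fix a program of length $n$, a number
$\epsilon>0$, and a compact set $\cT$ of $n$-tuples with distinct entries. For
every sufficiently large integer $L$ there is a measurable function $W$ with
\[
0\leq W\leq L^p,\qquad W(x)=0\ \text{ for }|x|\leq L/2,
\]
such that $V_0+W$ runs the program within $\epsilon$ at every point of $\cT$. The
exponent $p$ depends only on $d$, $l$ and $n$. If $\cT$ is a single point, it
depends only on $d$ and $l$.
\end{prop}

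\begin{proof}[Proof of Theorems \ref{main} and \ref{countable}]
Fix a program, $\epsilon$ and $\cT$ as in Proposition \ref{steering}, and let
$\mathcal O$ be the set of potentials in $\cV(w)$ that run the program within
$\epsilon$ at every point of $\cT$. By Lemma \ref{open}, $\mathcal O$ is open. We
claim that it is dense, provided that
\begin{equation}\label{room}
w(L/3)\geq L^p\quad\text{for arbitrarily large integers }L.
\end{equation}
Indeed, the potentials $V_0\in\cV(w)$ that equal $V_*$ outside a compact set are
dense. Given one of them, choose a large $L$ satisfying \eqref{room}, and let
$W$ be as in the proposition. A sufficiently fine mollification $W'$ of $W$
vanishes for $|x|\leq L/3$ and satisfies $0\leq W'\leq L^p$. Thus
$V_0+W'\in\cV(w)$, and $V_0+W'\in\mathcal O$ by Lemma \ref{open}. These
potentials converge to $V_0$ as $L\to\infty$, which proves the claim.

To verify the hypothesis of Lemma \ref{reduction}, it suffices to consider
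rational $\epsilon$ and programs whose bases come from a countable dense set.
Assume (iii). Then \eqref{room} holds for every $p$. The set of $n$-tuples with
distinct entries is a countable union of compact sets, so Baire's theorem and
Lemma \ref{reduction} give (ii). For Theorem \ref{countable} we let $\cT$ range
over the countably many single tuples from $S$. The exponent in \eqref{room} is
then fixed, and we need only increase it by $1$.

Finally, (ii) implies (i) because $\cV(w)$ is nonempty, and (i) implies (iii) by
Theorem \ref{obstruction}.
\end{proof}

\section{Effective Hamiltonians}\label{S:effective}

Let $d\geq2$ and $\beta=2^{1/4}$. We work in the box
\[
\Omega=(0,\pi)\times\Omega',\qquad\Omega'=(0,\pi/\beta)^{d-1},
\]
with points $y=(y_1,y')$. Lebesgue measure is normalized so that each side has
mass $1$, and functions on $\Omega$ are extended by zero to $\R^d$. Put
\[
s_k(y_1)=\sqrt2\sin ky_1,\qquad g_\nu(y')=\prod_{i=2}^d\sqrt2\sin\beta\nu_iy_i ,
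\]
where the indices $k,\nu_2,\dots,\nu_d$ are positive integers. The \emph{modes}
$s_k\otimes g_\nu$ form an orthonormal basis of eigenfunctions of the Dirichlet
Laplacian $H_0$ of $\Omega$, with energies $k^2+\beta^2|\nu|^2$. Let $F_\Lambda$
be the span of the $g_\nu$ with all $\nu_i\leq\Lambda$.

A \emph{cosine polynomial} of degree $\leq\Lambda$ is a real combination of the
functions $\cos k_1y_1\prod_{i\geq2}\cos\beta k_iy_i$, $0\leq k_i\leq\Lambda$.
Multiplication by it moves each index of a mode by at most $\Lambda$. An operator
is \emph{real} if it commutes with complex conjugation.

\begin{prop}\label{effective}
There is an integer $\kappa$, depending only on $d$, such that the following
holds for all large integers $\Lambda$, with $K=\Lambda^\kappa$. Let $q$ be a
cosine polynomial of degree $\leq\Lambda$ with $0\leq q\leq\Lambda$. For each
integer $|m|\leq\Lambda$, let $X_m$ be a real self-adjoint operator on
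$F_\Lambda$ with $\|X_m\|\leq\Lambda$.

Then there are $E_0\in\R$ and a continuous function $0\leq W\leq K$ on $\Omega$,
vanishing for $y_1\geq1$, with the following property. If a potential $P$ equals
$q+W$ on $\Omega$ and is at least $K^{14}$ elsewhere, then
\[
\Big\|e^{-i\tau(-\Delta+P)}\sum_ms_{K+m}\otimes u_m
-\sum_me^{-i\tau(E_0+2Km)}s_{K+m}\otimes e^{-i\tau X_m}u_m\Big\|\leq\Lambda^{-1}
\]
whenever $|\tau|\leq1$, $u_m\in F_\Lambda$ and $\sum_m\|u_m\|^2\leq1$.
\end{prop}

The potential $W$ will couple each $s_{K+m}\otimes u$ to auxiliary modes that
travel across the box and have slightly higher energy. Each of these contributes
a negative rank one operator in second order perturbation theory. The shape of
the box prevents any other resonance.

\begin{proof}
We write $x=\tO(y)$ if the absolute value or norm of $x$ is at most
$C\Lambda^cy$, where $c$ depends only on $d$, and $C$ only on $d$ and $\kappa$.
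Finitely many exponents $c$ will occur. We take $\kappa$ large compared with all
of them, and then $\Lambda$ large. Put
\[
\delta=K^{3/4}.
\]

\emph{Step 1: the rank one operators.} Let $\bar q(y')$ be the mean of $q$ over
$y_1$, and let $G=-\Delta_{y'}+\bar q$, with Dirichlet conditions on $\Omega'$.
Then $G\geq0$ and $GF_\Lambda\subseteq F_{2\Lambda}$. Extend $X_m$ by zero, and
let $Y_m$ be the compression of $G+m^2+\Lambda-X_m$ to $F_{2\Lambda}$. This
operator is real and positive, and
\begin{equation}\label{target}
(G-Y_m)u=(X_m-m^2-\Lambda)u,\qquad u\in F_\Lambda .
\end{equation}
By the spectral theorem we can write
\[
Y_m=\sum_{a:\,m_a=m}\langle\,\cdot\,,f_a\rangle f_a .
\]
Here $a$ ranges over a set of $\tO(1)$ labels, each assigned to an integer
$|m_a|\leq\Lambda$, and the $f_a\in F_{2\Lambda}$ are real with
$\|f_a\|_\infty=\tO(1)$.

\emph{Step 2: the auxiliary modes.} Let $v=(1,4\Lambda,\dots,(4\Lambda)^{d-2})$.
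Suppose that $\mu\in\Z$ and $\zeta\in\Z^{d-1}$ satisfy $|\mu|\leq2\Lambda$ and
$|\zeta_i|\leq3\Lambda$, and are not both zero. We claim that
\begin{equation}\label{liouville}
\Big|\mu+\beta\,\frac{v\cdot\zeta}{|v|}\Big|^{-1}=\tO(1).
\end{equation}
Indeed, $v\cdot\zeta\neq0$ unless $\zeta=0$. Since $\sqrt2$ is irrational and
$|v|^2\in\Z$, the number
$(\beta v\cdot\zeta)^4-(\mu|v|)^4=2(v\cdot\zeta)^4-\mu^4|v|^4$ is a nonzero
integer. It is the product of $\beta v\cdot\zeta+\mu|v|$ and a factor that is
$\tO(1)$, and \eqref{liouville} follows.

Let $b$ be the largest integer with $\beta b|v|\leq K-2\Lambda$, and put
$g=g_{bv}$. Then $\beta b|v|=K+\tO(1)$ and $K/b=\tO(1)$. The numbers
$(K+m_a)^2+\delta-\beta^2b^2|v|^2$ are at least $K$, and they are $\tO(K)$. We
choose integers $j_a$, one after another, each exceeding the square root of the
corresponding number by $\tO(1)$, in such a way that
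\begin{equation}\label{separation}
|j_a-j_{a'}|>4\Lambda\qquad\text{for }a\neq a'.
\end{equation}
This is possible because only $\tO(1)$ values must be avoided at each stage. Then
$\sqrt K\leq j_a=\tO(\sqrt K)$, and
\begin{equation}\label{tuning}
j_a^2+\beta^2b^2|v|^2=(K+m_a)^2+\delta+\tO(\sqrt K).
\end{equation}

Fix, once and for all, a nonnegative $\chi_0\in C_c^\infty(0,1)$ whose square has
mean $1$ on $(0,\pi)$. Define
\[
Z_1=\sum_as_{K+m_a}s_{j_a}\otimes f_ag,\qquad c_1=\|Z_1\|_\infty,\qquad
W=\delta^{1/2}\chi_0(y_1)(Z_1+c_1).
\]
Since $c_1=\tO(1)$, we have $0\leq W\leq K$, and $W$ vanishes for $y_1\geq1$.

Let $\chi$ be the partial sum of degree $\Lambda$ of the cosine series of
$\chi_0$, and let $\bar\chi$ be its mean. Because $\chi_0$ is smooth,
$\|\chi-\chi_0\|_\infty=O(K^{-1})$. The functions
\[
Z=\chi Z_1+c_1(\chi-\bar\chi),\qquad M=q+\delta^{1/2}Z
\]
are cosine polynomials of degree $\leq2K$, with $\|Z\|_\infty=\tO(1)$, and
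\begin{equation}\label{shift}
q+W=M+c_1\bar\chi\delta^{1/2}+\tO(K^{-5/8})\quad\text{uniformly on }\Omega.
\end{equation}

\emph{Step 3: approximate eigenfunctions.} Fix $m$ and a real unit vector
$u\in F_\Lambda$ with $X_mu=\lambda u$. Put $\psi_0=s_{K+m}\otimes u$ and
$E=(K+m)^2$. The \emph{detuning} of a mode is its energy minus $E$. Let $\Pi$ be
the projection onto the modes whose detuning has absolute value at most
$\delta/2$, and let $R=(H_0-E)^{-1}(1-\Pi)$. Define
\[
\psi_1=-RM\psi_0,\qquad\psi_2=-RM\psi_1,\qquad\psi=\psi_0+\psi_1+\psi_2 .
\]
Since $\|R\|\leq2/\delta$, we have $\psi_1=\tO(\delta^{-1/2})$ and
$\psi_2=\tO(\delta^{-1})$. Hence $M\psi_2=\tO(\delta^{-1/2})$, and
\begin{equation}\label{expansion}
(H_0+M-E)\psi=(H_0-E)\psi_0+\Pi M\psi_0+\Pi M\psi_1+\tO(\delta^{-1/2}).
\end{equation}

Call a mode \emph{far} if its detuning has absolute value at least
$K\Lambda^{-c_0}$, where $c_0=c_0(d)$ is large enough for the assertions below.
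A combination of far modes will also be called far. On far vectors $\Pi$
vanishes and $R$ has norm $\tO(K^{-1})$.

A mode with first index $K+m+k$, $|k|\leq\Lambda$, and transverse indices at
most $2\Lambda$ has detuning $2Kk+\tO(1)$. Hence $(\chi-\bar\chi)\psi_0$ is far,
and so is $q\psi_0-s_{K+m}\otimes\bar qu$, while $s_{K+m}\otimes\bar qu$ lies in
the range of $\Pi$. Next,
\[
\chi Z_1\psi_0=\sum_a\chi\,\big[\cos(m-m_a)y_1-\cos(2K+m+m_a)y_1\big]s_{j_a}
\otimes f_aug .
\]
The second cosine produces first indices $2K+\tO(\sqrt K)$, hence far modes. The
product $f_au$ is a cosine polynomial of degree $\leq3\Lambda$ with constant term
$\langle u,f_a\rangle$. So the first cosine produces modes with first index
$j_a+\tO(1)$ and transverse index $bv+\zeta$, where $|\zeta_i|\leq3\Lambda$. By
\eqref{tuning}, the detuning of such a mode is
\[
\delta+2K\Big(m_a-m+\beta\,\frac{v\cdot\zeta}{|v|}\Big)+\tO(\sqrt K).
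\]
By \eqref{liouville}, the mode is far unless $m_a=m$ and $\zeta=0$. We conclude
that $Z\psi_0-\eta$ is far, where
\[
\eta=\sum_{a:\,m_a=m}\langle u,f_a\rangle\,\chi s_{j_a}\otimes g .
\]
All modes of $\eta$ have detuning $\delta+\tO(\sqrt K)$. As $\sqrt K/\delta$ and
$\delta/K$ both equal $K^{-1/4}$, this gives
\begin{equation}\label{first}
\Pi M\psi_0=s_{K+m}\otimes\bar qu,\qquad
\psi_1=-\delta^{-1/2}\big(\eta+\tO(K^{-1/4})\big).
\end{equation}
In particular, $\Pi M\psi_1=-\Pi Z\eta+\tO(K^{-1/4})$.

It remains to compute $\Pi Z\eta$. The modes of $(\chi-\bar\chi)\eta$ again have
detuning $\delta+\tO(\sqrt K)$, so $\Pi$ annihilates them. The other part is
\[
\chi Z_1\eta=\sum_{a:\,m_a=m}\langle u,f_a\rangle\sum_{a'}
\chi^2s_{K+m_{a'}}s_{j_{a'}}s_{j_a}\otimes f_{a'}g^2 ,
\]
in which every first index is $K+\tO(\sqrt K)$. Since
$g^2=\prod_i(1-\cos2\beta bv_iy_i)$, every $g_\nu$ occurring in
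$f_{a'}g^2-f_{a'}$ has an index at least $b$. The resulting modes have detuning
at least $\beta^2b^2-\tO(K^{3/2})$, and are far. We may therefore replace
$f_{a'}g^2$ with $f_{a'}$, after which $\Pi$ retains exactly the modes with first
index $K+m$.

The coefficient of $s_{K+m}$ in $\chi^2s_{K+m_{a'}}s_{j_{a'}}s_{j_a}$ is the mean
of
\[
\chi^2\,\cos\big((m-m_{a'})y_1\big)\cos\big((j_a-j_{a'})y_1\big),
\]
because the other frequencies in $s_{K+m}s_{K+m_{a'}}s_{j_{a'}}s_{j_a}$ exceed
$2\Lambda$, which bounds the degree of $\chi^2$. By \eqref{separation} this mean
vanishes for $a'\neq a$. For $a'=a$ it is the mean of $\chi^2$, namely
$1+O(K^{-1})$. Thus
\begin{equation}\label{second}
\Pi M\psi_1=-s_{K+m}\otimes Y_mu+\tO(K^{-1/4}).
\end{equation}

Substituting \eqref{first} and \eqref{second} in \eqref{expansion}, and using
\eqref{target}, we obtain
\[
(H_0+M-E)\psi=(\lambda-m^2-\Lambda)\psi_0+\tO(K^{-1/4}).
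\]
Put $E_0=K^2-\Lambda+c_1\bar\chi\delta^{1/2}$ and $E'=E_0+2Km+\lambda$. In view
of \eqref{shift},
\begin{equation}\label{quasimode}
r:=(H_0+q+W-E')\psi=\tO(K^{-1/4}),\qquad\psi-\psi_0=\tO(K^{-3/8}).
\end{equation}

\emph{Step 4: the walls.} Let $H'=-\Delta+P$ on $\R^d$. The function $\psi$
belongs to the form domain of $H'$. All its indices are $O(K)$, so its normal
derivative has norm $O(K^{3/2})$ in $L^2(\partial\Omega)$. For $\varphi$ in the
form domain, integration along the outward normals to the faces gives
\[
\int_{\partial\Omega}|\varphi|^2\leq
C\|\varphi\|_{L^2(\R^d\setminus\Omega)}\|\nabla\varphi\|
\leq CK^{-7}\|(H'+1)^{1/2}\varphi\|^2 .
\]
Green's formula now shows that, as functionals on the form domain,
\[
(H'-E')\psi=r+(H'+1)^{1/2}r',\qquad\|r'\|=O(K^{-2}).
\]
Let $\Theta(x)=(e^{-i\tau x}-e^{-i\tau E'})/(x-E')$. For $|\tau|\leq1$ and
$x\geq0$ we have $|\Theta(x)|\leq1$. Since $E'=O(K^2)$, we also have
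$|\Theta(x)|(x+1)^{1/2}=O(K)$. Applying $\Theta(H')$ to the last display and
using \eqref{quasimode}, we find
\[
\|e^{-i\tau H'}\psi_0-e^{-i\tau E'}\psi_0\|=\tO(K^{-1/4}).
\]
As $m$ varies and $u$ runs through a real eigenbasis of $X_m$, the vectors
$\psi_0$ form an orthonormal set with $\tO(1)$ elements. The error in the
proposition is therefore $\tO(K^{-1/4})$, which is at most $\Lambda^{-1}$.
\end{proof}

\section{Existence of universal potentials}\label{S:existence}

We now prove Proposition \ref{steering}. The transverse Hamiltonians will come
from an elementary interpolation lemma. Put $n^*=2^{n(n-1)/2}$, and note that
$n^*\geq n$.

\begin{lem}\label{clock}
Let $t_1,\dots,t_n$ be distinct. Let $I_1,\dots,I_n$ be isometries with mutually
orthogonal ranges from $\C^N$ into a Hilbert space $\cG$ of dimension $n^*N$.
There are an isometry $I:\C^N\to\cG$ and a self-adjoint operator $X$ on $\cG$
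such that
\[
e^{-it_jX}I=I_j\quad(1\leq j\leq n),\qquad
\|X\|\leq\sum_{j<k}\frac{\pi}{|t_j-t_k|}.
\]
\end{lem}

\begin{proof}
On $\bigotimes_{j<k}\C^2$, let $h$ be the sum of the operators
$\operatorname{diag}(0,\pi/(t_j-t_k))$, each acting in its own factor. Let $\xi$
be the tensor product of the vectors $2^{-1/2}(1,1)$. The vectors
$e^{-it_jh}\xi$ are orthonormal. So there is a unitary $Y$ onto $\cG$ with
$Y(e^{-it_jh}\xi\otimes z)=I_jz$ for all $j$ and all $z\in\C^N$. Take
$X=Y(h\otimes1)Y^*$ and $Iz=Y(\xi\otimes z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{steering}]
Constants may depend on the data of the proposition, but not on $L$. The symbol
$o(1)$ refers to $L\to\infty$, and is uniform in $t\in\cT$. Let $n_0=0$ if $\cT$
is a single point, and $n_0=4n$ otherwise. Put
\[
\Lambda=L^{n_0+l+4},\qquad K=\Lambda^\kappa .
\]
We use the variable $y=x/L+y_0$, where $y_0$ is the center of $\Omega$. The
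induced unitary carries $-\Delta_x+V$ to $L^{-2}(-\Delta_y+L^2V)$, so that time
$t$ corresponds to $\tau=t/L^2$. For large $L$ the cube $D_{jk}$ becomes a subset
$[a_{jk},a_{jk}+\ell/L)\times D'_{jk}$ of $\Omega$.

\emph{A net of times and phases.} The particle crosses the box many times
between observations. Its progress is recorded by
$\sigma(t)=2Kt/L^2\in(\R/2\pi\Z)^n$. We do not try to control these phases, but
prepare for every possibility. Choose a finite set
$\cN\subseteq\cT\times(\R/2\pi\Z)^n$, with $|\cN|\leq CL^{n_0}$, such that for
every $t\in\cT$ some $\omega=(t^\omega,\sigma^\omega)\in\cN$ satisfies
\begin{equation}\label{net}
|t-t^\omega|\leq L^{-1},\qquad|\sigma(t)-\sigma^\omega|\leq L^{-3}.
\end{equation}

\emph{Transverse Hamiltonians.} Consider the unit vectors of $L^2(\Omega')$
obtained by multiplying the normalized indicator of some $D'_{jk}$ by
$\exp(2\pi i\iota x_2/\ell)$, where the \emph{label} $\iota$ is a positive
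integer. Two of the cubes $D'_{jk}$ are either equal or disjoint. So any family
of such vectors with distinct labels, together with their complex conjugates, is
orthonormal.

For each $\omega\in\cN$ choose $n^*N$ of these vectors, including one vector
$\Phi^\omega_{jk}$ carried by $D'_{jk}$ for each pair $(j,k)$. We use each of the
labels $1,\dots,n^*N|\cN|$ exactly once. Let $\cG_\omega$ be the span of the
vectors belonging to $\omega$, and let
$\cG=\bigoplus_\omega(\cG_\omega\oplus\overline{\cG_\omega})$.

For $|m|\leq L^2$, Lemma \ref{clock} provides isometries
$I^\omega_m:\C^N\to\cG_\omega$ and self-adjoint operators $X^\omega_m$ on
$\cG_\omega$, of norm at most $C$, such that
\begin{equation}\label{design}
e^{-it^\omega_jX^\omega_m}I^\omega_me_{jk}
=e^{im(\sigma^\omega_j-a_{jk})}\Phi^\omega_{jk}\qquad\text{for all }j,k.
\end{equation}
Let $\widetilde X_m$ be the direct sum over $\omega$ of the $X^\omega_m$ and
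their complex conjugates, extended by zero on $\cG^\perp$. It is a real
self-adjoint operator of norm at most $C$.

Let $Q$ be the projection onto $F_\Lambda$. Each chosen vector $\Phi$ is a
product of functions of one variable. Each factor is the normalized indicator of
an interval of length $\ell/L$, multiplied by an exponential of frequency at most
$CL^{n_0+1}$. Its sine coefficients of index $k>\Lambda$ are at most
$CL^{1/2}/k$, and hence $\|(1-Q)\Phi\|^2\leq CL/\Lambda$. Since
$\dim\cG\leq CL^{n_0}$, it follows that
\begin{equation}\label{truncation}
\|(1-Q)|_{\cG}\|=o(1),\qquad\max_m\|Q\widetilde X_mQ-\widetilde X_m\|=o(1).
\end{equation}
Put $X_m=L^2Q\widetilde X_mQ$ for $|m|\leq L^2$, and $X_m=0$ for
$L^2<|m|\leq\Lambda$. These operators are real and have norm at most $\Lambda$.

\emph{The potential.} As a function of $y\in\Omega$, $L^2V_0$ has supremum and
Lipschitz constant at most $CL^{l+3}$. Let $q$ be the Fej\'er mean of degree
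$\Lambda$ of its even periodic extension. For large $L$ we have
$0\leq q\leq\Lambda$, and on $\Omega$
\[
|q-L^2V_0|\leq CL^{l+3}\Lambda^{-1}\log\Lambda\leq1 .
\]
Apply Proposition \ref{effective} to $q$ and the $X_m$, obtaining a number $E_0$
and a function $W_1$ on $\Omega$. Define
\[
W(x)=L^{-2}W_1(y)\quad\text{if }y\in\Omega,\qquad
W(x)=L^{-2}K^{14}\quad\text{otherwise}.
\]
Then $0\leq W\leq L^p$ with $p=14\kappa(n_0+l+4)$. If $|x|\leq L/2$, then
$y\in\Omega$ and $y_1>1$, so that $W(x)=0$.

Let $U_t$ be the unitary group of $V_0+W$. The function $L^2(V_0+W)$ differs by
at most $1$ from a potential $P$ as in Proposition \ref{effective}. For bounded
$t$, Duhamel's formula shows that this changes the evolution by $O(L^{-2})$ in
norm. Proposition \ref{effective} and \eqref{truncation} therefore give
\begin{equation}\label{evolution}
U_{t_j}\sum_{|m|\leq L^2}s_{K+m}\otimes u_m
=e^{-it_jE_0/L^2}\sum_{|m|\leq L^2}e^{-im\sigma_j(t)}
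s_{K+m}\otimes e^{-it_j\widetilde X_m}u_m+o(1),
\end{equation}
uniformly for $u_m\in\cG$ with $\sum\|u_m\|^2\leq1$.

\emph{Wave packets.} Let $\phi$ be the normalized indicator of $[0,\ell/L)$ in
$L^2(0,\pi)$, extended by zero to $(-\pi,\pi)$ and then periodically. Let
$\hat\phi(m)$ be its Fourier coefficients, and put
$\gamma_m=i\sqrt2\,\hat\phi(m)$. Then $\sum_{m\in\Z}|\gamma_m|^2=1$ and
$|\gamma_m|\leq CL^{1/2}/|m|$, so the terms with $|m|>L^2$ contribute $o(1)$ to
this sum. Writing the sines as exponentials, we obtain in $L^2(0,\pi)$
\begin{align}
\sum_{|m|\leq L^2}\gamma_me^{-ima_{jk}}s_{K+m}
&=e^{iKy_1}\phi(y_1-a_{jk})-e^{-iKy_1}\phi(-y_1-a_{jk})+o(1)\notag\\
&=e^{iKy_1}\phi(y_1-a_{jk})+o(1),\label{packet}
\end{align}
because the reflected term vanishes on $(0,\pi)$.

Given $t\in\cT$, choose $\omega$ as in \eqref{net} and define
\[
Jz=\sum_{|m|\leq L^2}\gamma_m\,s_{K+m}\otimes I^\omega_mz,\qquad z\in\C^N .
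\]
Then $J^*J=1-o(1)$. Apply \eqref{evolution} to $Je_{jk}$. By \eqref{net} and the
orthogonality of the $s_{K+m}$, replacing $\sigma_j(t)$ with $\sigma^\omega_j$
and $e^{-it_j\widetilde X_m}$ with $e^{-it^\omega_j\widetilde X_m}$ causes an
error $O(L^{-1})$. Now \eqref{design} and \eqref{packet} yield
\[
U_{t_j}Je_{jk}=e^{-it_jE_0/L^2}\,e^{iKy_1}\phi(y_1-a_{jk})\,\Phi^\omega_{jk}(y')+o(1).
\]
The main term is a unit vector that has constant modulus on $D_{jk}$ and vanishes
elsewhere, so it belongs to $\cK(D_{jk})$. Thus for large $L$ the program is run
within $\epsilon$ at every $t\in\cT$.
\end{proof}

\section{Obstructions}\label{S:obstructions}

The construction used a transverse direction, and walls high enough to hold a
very fast particle. We now show that neither can be dispensed with. On the line,
the reason is that the localized dynamics lives in a nuclear $C^*$-algebra.

Let $I=(-2,3)$ and let $D$ be the square root of the Dirichlet Laplacian of $I$.
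Its eigenvalues $\lambda_k=k\pi/5$, $k\geq1$, are simple. Let $\mathfrak B$ be
the norm closure of the bounded operators on $L^2(I)$ whose matrices in the
eigenbasis of $D$ have only finitely many nonzero diagonals. It contains the
compact operators. It also contains $C(\bar I)$, since multiplication by
$\cos\lambda_k(x+2)$ has such a matrix. Being a corner of
$\ell^\infty(\Z)\rtimes\Z$, the algebra $\mathfrak B$ is nuclear.

\begin{lem}\label{band}
For every potential on $\R$, every real $f\in C_c^\infty(I)$ and every $t$, the
operator $T=fU_tf$ belongs to $\mathfrak B$.
\end{lem}

\begin{proof}
Regard $f$ as an operator from $L^2(\R)$ to $L^2(I)$. For $\psi\in\dom H$ we have
$f\psi\in\dom D^2$, and
\[
Y\psi:=D^2f\psi-fH\psi=-2(f'\psi)'+(f''-fV)\psi .
\]
Hence $D^{-1}Y$ is bounded. Duhamel's formula for the wave equation gives
\[
f\cos(s\sqrt H)\psi-\cos(sD)f\psi
=\int_0^s\sin((s-r)D)\,D^{-1}Y\cos(r\sqrt H)\psi\,dr ,
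\]
so that $\|f\cos(s\sqrt H)-\cos(sD)f\|\leq C|s|$. Since $U_t$ commutes with
$\cos(s\sqrt H)$, it follows that $\|[\cos sD,T]\|\leq C|s|$.

Choose an even probability density $\varphi$ with finite first moment whose
Fourier transform $\hat\varphi(\lambda)=\int\cos(\lambda s)\varphi(s)\,ds$ has
compact support. The operator
\[
T_R=2\int\cos(sD/R)\,T\cos(sD/R)\,\varphi(s)\,ds
\]
has matrix entries
$T_{kk'}[\hat\varphi((\lambda_k-\lambda_{k'})/R)+\hat\varphi((\lambda_k+\lambda_{k'})/R)]$,
so it belongs to $\mathfrak B$. The commutator estimate gives
$T_R=T+T\hat\varphi(2D/R)+O(1/R)$, and the middle term has finite rank. Let
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}(a)]
Choose $f$ as in the lemma with $f=1$ on $[-1,2]$. Choose a real continuous $g$
supported in $[-1,2]$ with $g(x)=x$ on $[0,1]$. Let $\mathfrak A$ be the
$C^*$-subalgebra of the free product generated by $\theta_0(g)$ and
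$\theta_0(f)\theta_t(g)\theta_0(f)$. Since
$f\alpha_t(g)f=(fU_tf)^*g(fU_tf)$, we have
$\rho(\mathfrak A)\subseteq\mathfrak B$. If $\rho$ were injective,
$\mathfrak A$ would be exact.

Let $a,b$ be positive contractions on a Hilbert space such that $e^{2\pi ia}$
and $e^{2\pi ib}$ generate a copy of the full group algebra $C^*(\mathbb F_2)$.
The representation $\theta_0(h)\mapsto h(a)$, $\theta_t(h)\mapsto h(b)$ of the
free product maps $\mathfrak A$ onto $C^*(a,b)$. Exactness passes to quotients
(Kirchberg), to unitizations and to subalgebras, while $C^*(\mathbb F_2)$ is not
exact (Wassermann); see \cite{BO}. This is a contradiction.
\end{proof}

For part (b), assume that $V(x)\leq C(1+|x|)^p$. Put $\gamma=1/(2p+2)$, and let
$P_E$ be the spectral projection of $H$ for $[E,\infty)$. The next lemma says
that a fast particle spends little time in a bounded region.

\begin{lem}\label{smoothing}
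Let $f\in C_c^\infty(\R^d)$ be real. There is a constant $C$ such that for all
$E\geq2$, $a\in\R$ and $\psi\in L^2(\R^d)$,
\begin{align}
\int_a^{a+1}\|fU_sP_E\psi\|^2\,ds&\leq CE^{-\gamma}\|\psi\|^2,\label{smooth}\\
\|(1-P_{E/2})fP_E\|&\leq CE^{-1/2}.\label{leak}
\end{align}
\end{lem}

\begin{proof}
We first show that for $E\geq1$,
\begin{equation}\label{cluster}
\|(H-E)u\|\leq\|u\|=1\quad\Longrightarrow\quad\|fu\|^2\leq CE^{-\gamma}.
\end{equation}
We may assume that $E$ is large. Put $r=E^\gamma$, so that $r^p=\sqrt E/r$. Let
$v(x)=\chi(x/r)u(x)$, where $\chi$ is smooth, equals $1$ on the unit ball, and is
supported in the ball of radius $2$. Then $v$ lies in the Sobolev space $H^2$,
and $v=u$ near the support of $f$. Put $g=(-\Delta-E)v$. Since
$\|\nabla u\|^2\leq E+1$, we have
\[
\|g\|\leq C(1+r^p+\sqrt E/r)\leq C\sqrt E/r .
\]
Take the Fourier transform in all variables except $x_i$. The equation for $v$
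becomes $-\hat v''-c\hat v=\hat g$, with $c$ real and $\hat v$ compactly
supported in $x_i$. For every real $c$, the operator $-d^2/dx^2-c$ has a
fundamental solution whose derivative is bounded by $1/2$. So the theorems of
Plancherel and Minkowski give
\[
\sup_{x_i}\|\partial_iv(x_i,\cdot)\|\leq\int\|g(x_i,\cdot)\|\,dx_i\leq2\sqrt r\,\|g\| .
\]
Hence the integral of $|\nabla u|^2$ over the support of $f$ is at most $CE/r$.
Consequently
\[
E\|fu\|^2=\langle\nabla u,\nabla(f^2u)\rangle-\langle g,f^2u\rangle\leq CE/r,
\]
which is \eqref{cluster}.

In proving \eqref{smooth} we may take $a=0$. Choose a Schwartz function
$\vartheta$ with $|\vartheta|\geq1$ on $[0,1]$ whose Fourier transform is
supported in $[-1,1]$. By Plancherel's theorem,
\[
\int_0^1\|fU_sP_E\psi\|^2ds\leq C\int\|f\hat\vartheta(H-\lambda)P_E\psi\|^2d\lambda .
\]
Only $\lambda\geq E/2$ contributes. By \eqref{cluster} at energy $\lambda$, the
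right side is at most
$CE^{-\gamma}\int\|\hat\vartheta(H-\lambda)\psi\|^2d\lambda=C'E^{-\gamma}\|\psi\|^2$.

For \eqref{leak}, let $Z=(1-P_{E/2})fP_E$. Take a unit vector $\psi$ in the range
of $P_E$ and write $\psi=H\varphi$, with $\varphi$ in the same range and
$\|\varphi\|\leq1/E$. Then
\[
f\psi=H(f\varphi)+2\nabla\cdot(\varphi\nabla f)-(\Delta f)\varphi .
\]
Apply $1-P_{E/2}$, noting that $\|\nabla(1-P_{E/2})\|\leq\sqrt E$. This gives
$\|Z\psi\|\leq\frac12\|Z\|+CE^{-1/2}$, and \eqref{leak} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}(b)]
By linearity and separability it suffices to consider fixed real
$f_j\in C_c^\infty$. Up to unitary factors, the product in question is
\[
T(s)=f_nU_{s_n}f_{n-1}\cdots f_1U_{s_1}f_0,\qquad s_j=t_j-t_{j-1}.
\]
For large $E$, put $\Pi_E=P_E-P_{2E}$. Using \eqref{leak} $n$ times, we obtain
$T(s)\Pi_E=S_E(s)+O(E^{-1/2})$ in operator norm, uniformly in $s$, where
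\[
S_E(s)=(f_nU_{s_n}P_{E/2^n})\cdots(f_1U_{s_1}P_{E/2})f_0\Pi_E .
\]
Since $V\geq0$, the kernel of $e^{-H/E}$ is dominated by that of $e^{\Delta/E}$.
Hence the Hilbert--Schmidt norm of $f_0(1-P_{2E})$, and with it that of
$f_0\Pi_E$, is at most $CE^{d/4}$. Integrate over a unit cube in the variables
$s_n,\dots,s_1$, in that order, using \eqref{smooth} each time. The result is
\[
\int\|S_E(s)\|_{\rm HS}^2\,ds\leq CE^{d/2-n\gamma}.
\]
The exponent is negative because $n>d(p+1)$. Summing over $E=2^k$, $k\geq k_0$,
we see that $\sum_k\|T(s)\Pi_{2^k}\|<\infty$ for almost every $s$. The operators
$T(s)\Pi_{2^k}$ and $T(s)(1-P_{2^{k_0}})$ are compact, so $T(s)$ is compact.

Finally, choose $f\in C_0(\R^d)$ with range $[0,1]$, and let
$z=\theta_{t_n}(f)\cdots\theta_{t_0}(f)$. Evaluating every copy of $C_0(\R^d)$ at
the same point defines a character of the free product. These characters show
that the spectrum of $z^*z$ contains $[0,1]$. When $\rho(z)$ is compact, the
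spectrum of $\rho(z^*z)$ is countable, so $\rho$ is not injective.
\end{proof}

\subsection*{Concluding Remarks}
We close by placing these results among earlier ones. The universal system and
its expectations are due to Arveson \cite{Arv02}; the continuous time version is
in \cite{Arv03}. His comment on the absence of relations was offered as
motivation rather than as a formal conjecture, and we know of no earlier result
that identifies the algebra of a Schr\"odinger evolution with a full free product.
The passage to finite dimensions in Lemma \ref{reduction} is a special case of
the theorem of Exel and Loring \cite{EL} that free products preserve residual
finite dimensionality. The use of Baire category for Schr\"odinger operators
follows Simon \cite{Sim}.

Other forms of universality are known. Tao \cite{Tao} embeds a large class of
smooth flows in classical potential wells, whose dimension and potential depend
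on the flow. Cubitt, Montanaro and Piddock \cite{CMP} find families of spin
Hamiltonians that simulate all others. Colin de Verdi\`ere \cite{CdV} constructs
Laplacians with a prescribed finite part of the spectrum. In Theorem \ref{main},
by contrast, one Hamiltonian of one particle serves for all representations and
all times.

Producing an interaction at second order through auxiliary levels is a standard
device in physics, and it underlies the perturbation gadgets of Kempe, Kitaev and
Regev \cite{KKR}. The reduction of fast motion along a closed ray to an averaged
transverse Schr\"odinger equation is familiar from the work of Anantharaman and
Maci\`a \cite{AM}. The contribution of \S\ref{S:effective} is that a
multiplication operator, supported far from the observed region and of polynomial
size, can produce arbitrary real transverse Hamiltonians in this way.

The estimate \eqref{smooth} is a weak form of local smoothing. Sharper estimates
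for smooth superquadratic potentials were proved by Yajima and Zhang \cite{YZ}
and by Robbiano and Zuily \cite{RZ}, and the connection with spectral projections
is treated by Thomann \cite{Tho}. We included a proof because our potentials have
no regularity.

Two questions remain open here. The exponent in Theorem \ref{countable} is large,
and we have not determined the least growth that permits universality in discrete
time. Also, our potentials oscillate rapidly at infinity. We do not know whether a
polynomial potential can be universal over $\Z$.

\end{document}
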